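\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf A short proof of existence and uniqueness for a parabolic/Hamilton-Jacobi system of dislocation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small We give a short proof of H.~Ibrahim's existence and uniqueness theorem for the system $\kappa_t\kappa_x=\rho_t\rho_x$, $\rho_t=\rho_{xx}$. Its difficult point is the bound $\kappa_x\ge\sqrt{\rho_x^2+\eps^2}$, which was obtained through entropy solutions of a conservation law. We truncate the Hamiltonian exactly at this bound. The estimate then follows from the ordinary comparison principle, applied to a minimum of translates, and so does the Lipschitz regularity in space. We also recover the case $\eps=0$, the Dirichlet problem and the result on entropy solutions.}

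\medskip
\centerline{\small\bf R\'esum\'e}
\noindent{\small Nous donnons une preuve courte du th\'eor\`eme d'existence et d'unicit\'e de H.~Ibrahim pour le syst\`eme $\kappa_t\kappa_x=\rho_t\rho_x$, $\rho_t=\rho_{xx}$. En tronquant le hamiltonien au niveau m\^eme des bornes cherch\'ees, nous d\'eduisons les estimations du gradient du seul principe de comparaison.}

\medskip
\noindent{\small{\bf AMS Classification:} 35F21, 35D40, 49L25, 35L65, 74H20, 74H25.}\\
{\small{\bf Key words:} viscosity solutions, lower gradient bounds, nonconvex Hamiltonians, dislocation densities.}

\section{Introduction}

\subsection{Physical motivation}

Crystals deform plastically through the motion of line defects called dislocations. Groma, Csikor and Zaiser \cite{GCZ} proposed a continuum model, including short-range interactions, for the densities $\theta^+$ and $\theta^-$ of parallel dislocations of the two signs. In one space variable and without applied stress, it reads
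$$
\theta^\pm_t=\pm\left(\theta^\pm\,\frac{\theta^+_x-\theta^-_x}{\theta^++\theta^-}\right)_x .
$$
Write $\rho_x=\theta^+-\theta^-$ and $\kappa_x=\theta^++\theta^-$, fix $T>0$, and let $Q_T=\R\times(0,T)$. One integration in $x$ leads to
\begin{align}
\rho_t&=\rho_{xx}\quad\mbox{in }Q_T, & \rho(\cdot,0)&=\rho^0,\label{heat}\\
\kappa_t\kappa_x&=\rho_t\rho_x\quad\mbox{in }Q_T, & \kappa(\cdot,0)&=\kappa^0.\label{hj}
\end{align}
The densities are nonnegative exactly when $\kappa_x\ge|\rho_x|$. Once $\rho$ is known, \eqref{hj} is a Hamilton-Jacobi equation with Hamiltonian $-\rho_x\rho_{xx}/p$. This is singular at $p=0$, so one has to keep $\kappa_x$ away from zero.

\subsection{Main results}

The three theorems below are due to Ibrahim \cite[Theorems 1.2, 1.3 and 1.6]{I}; we use the numbering of the arXiv version of that paper. Our purpose is to give a simpler proof of the first, on which the other two rest. Throughout, $\rho$ is the solution of \eqref{heat} given by the heat kernel.

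\begin{theorem}[\bf Existence and uniqueness]\label{main}
Let $\eps>0$, $\rho^0\in C_0^\infty(\R)$ and $\kappa^0\in Lip(\R)$, with
\begin{equation}\label{init}
\kappa^0_x\ge\sqrt{(\rho^0_x)^2+\eps^2}\quad\mbox{a.e. in }\R .
\end{equation}
Then \eqref{hj} has a viscosity solution $\kappa\in Lip(\bar Q_T)$ such that
\begin{equation}\label{lower}
\kappa_x\ge\sqrt{\rho_x^2+\eps^2}
\end{equation}
a.e. in $Q_T$. It is the only viscosity solution in $C(\bar Q_T)$ that satisfies \eqref{lower} in the sense of distributions.
\end{theorem}

For Lipschitz functions the two meanings of \eqref{lower} agree, so this uniqueness class contains that of \cite{I}.

\begin{theorem}[\bf The entropy solution]\label{entropy}
In the setting of Theorem \ref{main}, $\theta=\kappa_x$ is an entropy solution of
\begin{equation}\label{cl}
\theta_t=\Big(\frac{\rho_x\rho_{xx}}{\theta}\Big)_x\quad\mbox{in }Q_T,\qquad\theta(\cdot,0)=\kappa^0_x .
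\end{equation}
It is the only one in $L^\infty(Q_T)$ with $\theta\ge\sqrt{\rho_x^2+\eps^2}$ a.e.
\end{theorem}

\begin{theorem}[\bf Existence for $\eps=0$]\label{zero}
Let $\rho^0\in C_0^\infty(\R)$ and $\kappa^0\in Lip(\R)$, with $\kappa^0_x\ge|\rho^0_x|$ a.e. Then \eqref{hj} has a viscosity solution $\kappa\in Lip(\bar Q_T)$ with $\kappa_x\ge|\rho_x|$ a.e.
\end{theorem}

The corresponding results for the Dirichlet problem on an interval are stated and proved in Section \ref{sec5}.

\medskip
\noindent\underline{\bf Earlier work.}
In \cite{I}, the function $1/p$ is modified for $p<\eps$, and the solution of the modified equation is shown to be Lipschitz by sup-convolution. Vanishing viscosity and parabolic regularity then identify $\kappa_x$ with Kru\v zkov's entropy solution of the differentiated equation. Finally \eqref{lower} comes from a comparison theorem for entropy sub- and super-solutions. Ibrahim notes, after the proof of his Proposition 3.2, that he had no derivation of \eqref{lower} within viscosity theory.

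We know of no other proof of Theorem \ref{main}. The survey \cite{EIM} presents the same one. The paper \cite{IJM} treats the model with applied stress by parabolic regularization, and proves existence only. The lower gradient bounds of \cite{Ley,HH} require a convex Hamiltonian, whereas $\rho_x\rho_{xx}$ changes sign.

\medskip
\noindent\underline{\bf Method.}
We want to prove $G\le\kappa_x\le S$, where $G=\sqrt{\rho_x^2+\eps^2}$ and $S$ is a suitable function of time. We solve
$$
\kappa_t=\frac{\rho_x\rho_{xx}}{\min\{\max\{\kappa_x,G\},S\}},
$$
whose right-hand side does not depend on $\kappa_x$ where one of the bounds fails. For this reason, a single elementary lemma (Lemma \ref{mono}) gives both bounds. The proof of Theorem \ref{main} involves no conservation law, no regularization and no passage to the limit. It uses only the classical well-posedness theorem for Lipschitz Hamiltonians, which is also the starting point of \cite{I}.

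Our contribution is this truncation and its use with Lemma \ref{mono}. From \cite{I} we take the barriers $G$ and $S$ with their differential inequalities, the observation in Lemma \ref{slope}, the approximation of Section \ref{sec4} and the reflection of Section \ref{sec5}; all are checked again below. Special cases of Lemma \ref{mono} are known. Monotonicity is preserved when the Hamiltonian $H$ is independent of $x$, by comparison with translates (see for instance \cite{CX}), and when $H(x,0)$ is constant, by parabolic regularization \cite{DK}. The idea of comparing a solution with one of its envelopes goes back to the work of Alvarez, Lasry and Lions \cite{ALL} on convexity.

\subsection{Organization of the paper}

Section \ref{sec2} recalls standard facts on viscosity solutions. Theorem \ref{main} is proved in Section \ref{sec3}. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} draw the consequences for $\eps=0$, for the Dirichlet problem and for entropy solutions. The appendix gives the usual proof of the well-posedness theorem, so that Theorem \ref{main} depends on no outside result of viscosity theory except Perron's method.

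\section{Notations and preliminaries}\label{sec2}

\begin{definition}[\bf Viscosity solutions \cite{CL}]
Let $E$ be continuous. An upper semicontinuous function $u$ is a sub-solution of $E(x,t,u_x,u_t)=0$ in an open set if $E(x,t,\phi_x,\phi_t)\le0$ at each local maximum of $u-\phi$, for every $\phi\in C^1$. A lower semicontinuous function is a super-solution if the opposite inequality holds at local minima. A solution is a continuous function with both properties. Initial and boundary values are taken pointwise. For \eqref{hj}, $E=u_tu_x-\rho_t\rho_x$.
\end{definition}

We shall consider equations
\begin{equation}\label{general}
u_t+H(x,t,u_x)=0
\end{equation}
under the following condition.

\medskip
\noindent{\bf(H)} There is a constant $L$, and for each compact $D\subset\bar Q_T$ a constant $C_D$, such that
$$
|H(X,p)-H(Y,q)|\le C_D|X-Y|+L|p-q|\qquad\mbox{for }X,Y\in D,\ p,q\in\R .
$$

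\begin{theorem}[\bf Classical well-posedness \cite{CL,Ishii}]\label{classical}
Assume {\bf(H)}.
\begin{itemize}
\item[(i)] Let $J=\R$ or $J=(0,1)$. Let $u,v:\bar J\times[0,T)\to\R$ be an upper semicontinuous sub-solution and a lower semicontinuous super-solution of \eqref{general} in $J\times(0,T)$. If $u\le v$ for $t=0$ and for $x\in\partial J$, then $u\le v$.
\item[(ii)] If $|H|\le M$ and $u^0\in C(\R)$, then \eqref{general} has a solution $u\in C(\bar Q_T)$ with $u(\cdot,0)=u^0$, and $|u(x,t)-u(x,s)|\le M|t-s|$.
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec7}.
\end{proof}

\begin{lemma}[\bf Slopes of test functions]\label{slope}
Let $w$ be nondecreasing in $x$ and let $\phi\in C^1$. Then $\phi_x\ge0$ at every interior local extremum $(x_0,t_0)$ of $w-\phi$.
\end{lemma}

\begin{proof}
We have
$$
\frac{\phi(x_0+h,t_0)-\phi(x_0,t_0)}{h}\ge\frac{w(x_0+h,t_0)-w(x_0,t_0)}{h}\ge0
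$$
for small $h>0$ at a maximum, and for small $h<0$ at a minimum.
\end{proof}

In Sections \ref{sec3} and \ref{sec4} we use only that $\rho^0$ is smooth and bounded together with each of its derivatives. By the heat kernel formula, the same is then true of $\rho$ on $\bar Q_T$, and $|\rho_x|\le\|\rho^0_x\|_\infty$.

\section{The truncated problem}\label{sec3}

\subsection{A monotonicity lemma}

If $H$ is nonincreasing in $x$, comparison with translates shows that nondecreasing data give nondecreasing solutions. The next lemma says that this hypothesis is needed only for $p\le0$.

\begin{lemma}[\bf Preservation of monotonicity]\label{mono}
Let $H$ satisfy {\bf(H)}, and suppose that $x\mapsto H(x,t,p)$ is nonincreasing for every $t$ and every $p\le0$. Let $w\in C(\bar Q_T)$ be a solution of \eqref{general}. If $w(\cdot,0)$ is nondecreasing, then so is $w(\cdot,t)$ for every $t\in[0,T]$.
\end{lemma}

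\begin{proof}
The function
$$
v(x,t)=\min_{0\le z\le1}w(x+z,t)
$$
is continuous and equals $w$ at $t=0$. We claim that it is a super-solution. Suppose that $v-\phi$ has a local minimum at $(x_0,t_0)\in Q_T$. Put $(p,\tau)=(\phi_x,\phi_t)(x_0,t_0)$, and choose $z\in[0,1]$ with $v(x_0,t_0)=w(x_0+z,t_0)$. Since $w(x+z,t)\ge v(x,t)$, the function $w(x+z,t)-\phi(x,t)$ also has a local minimum at $(x_0,t_0)$. Therefore
$$
\tau+H(x_0+z,t_0,p)\ge0 .
$$
If $z=0$, this is the required inequality. If $z>0$, then for small $h>0$ the point $x_0+z$ lies in $[x_0+h,x_0+h+1]$, and so
$$
\phi(x_0+h,t_0)-\phi(x_0,t_0)\le v(x_0+h,t_0)-v(x_0,t_0)\le0 .
$$
Hence $p\le0$, and $\tau+H(x_0,t_0,p)\ge\tau+H(x_0+z,t_0,p)\ge0$. The claim is proved.

By Theorem \ref{classical}(i), $w\le v$. This means that $w(x,t)\le w(x+z,t)$ for all $z\in[0,1]$.
\end{proof}

\subsection{Gradient estimates}

Assume \eqref{init} with $\eps>0$. Set $g=\rho_t\rho_x=\rho_x\rho_{xx}$ and $c=\|g_x\|_\infty$, and define
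$$
G=\sqrt{\rho_x^2+\eps^2},\qquad\Gamma(x,t)=\int_0^xG(y,t)\,dy,\qquad S(t)=\sqrt{\|\kappa_x^0\|_\infty^2+2ct}\,.
$$
By \eqref{init} and $|\rho_x|\le\|\rho_x^0\|_\infty$, we have $\eps\le G\le S$. The truncated Hamiltonian is
\begin{equation}\label{F}
F(x,t,p)=-\frac{g(x,t)}{\min\{\max\{p,G(x,t)\},S(t)\}} .
\end{equation}
Its numerator is bounded and Lipschitz, and its denominator is Lipschitz and at least $G\ge\eps$. So $F$ is globally Lipschitz and $|F|\le|\rho_{xx}|$. Theorem \ref{classical}(ii) provides a solution $\kappa\in C(\bar Q_T)$ of
\begin{equation}\label{trunc}
\kappa_t+F(x,t,\kappa_x)=0\quad\mbox{in }Q_T,\qquad\kappa(\cdot,0)=\kappa^0,
\end{equation}
which is Lipschitz in $t$ with constant $\|\rho_{xx}\|_\infty$.

\begin{proposition}[\bf Lower and upper bounds]\label{bounds}
The functions $\kappa-\Gamma$ and $xS(t)-\kappa$ are nondecreasing in $x$. Consequently $\kappa\in Lip(\bar Q_T)$, and
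\begin{equation}\label{est}
G\le\kappa_x\le S,\qquad|\kappa_t|\le\|\rho_{xx}\|_\infty\qquad\mbox{a.e. in }Q_T .
\end{equation}
\end{proposition}

\begin{proof}
Both functions are nondecreasing at $t=0$. They are viscosity solutions of \eqref{general} with the respective Hamiltonians
$$
H_1(x,t,p)=\Gamma_t+F(x,t,G+p),\qquad H_2(x,t,p)=-xS'-F(x,t,S-p).
$$
To see this, use $\Gamma+\phi$ and $xS-\phi$ as test functions in \eqref{trunc}; in the second case maxima and minima are exchanged. Both $H_1$ and $H_2$ satisfy {\bf(H)}.

Let $p\le0$. By \eqref{F} and the identity $g=GG_x$,
$$
H_1(x,t,p)=\Gamma_t-\frac gG=\Gamma_t-G_x,\qquad H_2(x,t,p)=-xS'+\frac gS .
$$
Now
$$
G_t=\frac{\rho_x\rho_{xxx}}{G},\qquad G_{xx}=\frac{\rho_x\rho_{xxx}}{G}+\frac{\eps^2\rho_{xx}^2}{G^3},\qquad S'=\frac cS .
$$
Hence, for $p\le0$,
$$
\partial_xH_1=G_t-G_{xx}\le0,\qquad\partial_xH_2=\frac{g_x-c}{S}\le0 ,
$$
and Lemma \ref{mono} applies to both functions.
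\end{proof}

\begin{rem}
The level of the truncation matters. If $1/p$ is modified only for $p<\eps$, as in \cite{I}, then $H_1=\Gamma_t-g/(G+p)$ for $\eps-G\le p\le0$. The inequality $G_t\le G_{xx}$ then gives the sign of $\partial_xH_1$ at $p=0$ only.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

\noindent\underline{\bf Existence.}
The solution $\kappa$ of \eqref{trunc} is Lipschitz and satisfies \eqref{lower}, by Proposition \ref{bounds}. At a local extremum of $\kappa-\phi$, Lemma \ref{slope} applied to $\kappa-\Gamma$ and to $xS-\kappa$ gives $G\le\phi_x\le S$. At such a point,
\begin{equation}\label{sign}
\phi_t\phi_x-g=\phi_x\,\big(\phi_t+F(x,t,\phi_x)\big)\qquad\mbox{and}\qquad\phi_x>0 .
\end{equation}
So the viscosity inequalities for \eqref{trunc} are those for \eqref{hj}.

\medskip
\noindent\underline{\bf Uniqueness.}
Let $u\in C(\bar Q_T)$ be a solution of \eqref{hj} with $u_x\ge G$ in distributions. Being continuous, $u-\Gamma$ is nondecreasing in $x$ for every $t$. By Lemma \ref{slope}, $\phi_x\ge G$ at each local extremum of $u-\phi$. There \eqref{sign} holds with $F$ replaced by
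$$
F_\infty(x,t,p)=-\frac{g(x,t)}{\max\{p,G(x,t)\}} .
$$
Thus $u$ solves $u_t+F_\infty(x,t,u_x)=0$ with datum $\kappa^0$. Since $F_\infty$ is globally Lipschitz, Theorem \ref{classical}(i) shows that there is at most one such $u$. \qed

\section{Proof of Theorem \ref{zero}}\label{sec4}

For $0<\eps\le1$, the datum $\kappa^0+\eps x$ satisfies \eqref{init}. Let $\kappa^\eps$ be the corresponding solution from Section \ref{sec3}. By \eqref{est},
$$
|\rho_x|\le\kappa^\eps_x\le\sqrt{(\|\kappa^0_x\|_\infty+1)^2+2cT},\qquad|\kappa^\eps_t|\le\|\rho_{xx}\|_\infty\qquad\mbox{a.e.,}
$$
and $\kappa^\eps(0,0)=\kappa^0(0)$. By the Arzel\`a-Ascoli theorem, $\kappa^\eps$ converges locally uniformly, along a sequence $\eps\to0$, to some $\kappa\in Lip(\bar Q_T)$ with $\kappa(\cdot,0)=\kappa^0$. A locally uniform limit of viscosity solutions of a fixed equation is a viscosity solution \cite{CL}, so $\kappa$ solves \eqref{hj}. The inequality $\kappa_x^\eps\ge|\rho_x|$ passes to the limit in distributions. \qed

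\section{Problem with boundary conditions}\label{sec5}

Let $I=(0,1)$ and $I_T=I\times(0,T)$. A channel whose walls dislocations cannot cross is described by \eqref{heat} and \eqref{hj} in $I_T$, together with
\begin{equation}\label{bc}
\rho(x,t)=0,\qquad\kappa(x,t)=\kappa^0(x)\qquad\mbox{for }x\in\{0,1\},\ 0\le t\le T .
\end{equation}
The next statement combines \cite[Theorems 5.1 and 5.2]{I}.

\begin{theorem}[\bf The Dirichlet problem]
Let $\eps\ge0$, and let $\rho^0\in C_0^\infty(I)$ and $\kappa^0\in Lip(\bar I)$ satisfy \eqref{init} a.e. in $I$. Let $\rho$ solve the heat equation in $I_T$ with datum $\rho^0$ and zero boundary values. Then \eqref{hj}, posed in $I_T$, has a viscosity solution $\kappa\in Lip(\bar I_T)$ which satisfies \eqref{bc}, and \eqref{lower} a.e. If $\eps>0$, it is the only viscosity solution in $C(\bar I_T)$ which satisfies \eqref{bc}, and \eqref{lower} in distributions.
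\end{theorem}

\begin{proof}
Extend $\rho^0$ to an odd $2$-periodic function, which is smooth. The solution of \eqref{heat} on $\R$ is then odd about $x=0$ and about $x=1$. So it extends $\rho$, and $\rho_{xx}=0$ for $x\in\{0,1\}$. Extend $\kappa^0$ continuously, with slope $\|\kappa_x^0\|_{L^\infty(I)}$ outside $I$. Since $\rho^0_x$ is even and $2$-periodic, \eqref{init} holds on $\R$.

Section \ref{sec3} (if $\eps>0$) or Section \ref{sec4} (if $\eps=0$) gives a Lipschitz solution $\kappa$ on $\bar Q_T$ which satisfies \eqref{lower}. We check its boundary values. A viscosity solution satisfies its equation wherever it is differentiable \cite{CL}. For $\eps>0$ this gives $|\kappa_t|=|g|/\kappa_x\le|\rho_{xx}|$ a.e. Hence
$$
|\kappa(x,t)-\kappa(x,0)|\le\int_0^t|\rho_{xx}(x,s)|\,ds
$$
for a.e. $x$, and for all $x$ by continuity. This inequality is kept in the limit of Section \ref{sec4}, so it holds for $\eps=0$ too. For $x\in\{0,1\}$ it yields \eqref{bc}.

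Uniqueness is proved as in Theorem \ref{main}, with $J=I$ in Theorem \ref{classical}(i).
\end{proof}

\section{Proof of Theorem \ref{entropy}}\label{sec6}

Nothing in this section is used in the other proofs. Fix a smooth function $f$, bounded together with each of its derivatives, such that $f(p)=1/p$ for $p\ge\eps$. Let $H(x,t,p)=-g(x,t)f(p)$, which satisfies {\bf(H)}. A function $\theta\in L^\infty(Q_T)$ is an \emph{entropy solution} for the flux $H$ and the datum $\kappa_x^0$ if
\begin{equation}\label{kr}
\int_{Q_T}\Big[|\theta-k|\psi_t+\sgn(\theta-k)\big(q\,\psi_x-H_x(x,t,k)\,\psi\big)\Big]+\int_\R|\kappa^0_x-k|\,\psi(\cdot,0)\ge0
\end{equation}
for all $k\in\R$ and all Lipschitz $\psi\ge0$ with compact support in $\R\times[0,T)$. Here $q=H(x,t,\theta)-H(x,t,k)$. For $\theta\ge\eps$, this is the meaning of an entropy solution of \eqref{cl}.

Taking $k$ large of either sign shows that $\theta$ is a weak solution. Therefore
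$$
u(x,t)=\kappa^0(x)-\int_0^tH(x,s,\theta(x,s))\,ds
$$
satisfies $u_x=\theta$ and $u_t=-H(x,t,\theta)$ in distributions. We identify $u$ with its Lipschitz representative, for which $u(\cdot,0)=\kappa^0$. The next lemma is one half of a well-known correspondence \cite{Cas,KR,I}; we give a direct proof.

\begin{lemma}[\bf The primitive is a viscosity solution]\label{prim}
For every entropy solution $\theta$, the function $u$ is a viscosity solution of \eqref{general}.
\end{lemma}

\begin{proof}
Replacing $(u,H(x,t,p))$ by $(-u,-H(x,t,-p))$ exchanges sub- and super-solutions and preserves the form of \eqref{kr}. So it suffices to show that $u$ is a sub-solution. Suppose that $u-\phi$ has a local maximum at a point of $Q_T$, which we move to the origin, and that
$$
a:=\phi_t(0,0)+H(0,0,k)>0,\qquad\mbox{where }k=\phi_x(0,0).
$$
For small $r>0$, let $\Delta=\{-r\le t\le0,\ |x|+Lt\le2r\}$ and
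$$
W=u-u(0,0)-kx+H(0,0,k)\,t,\qquad b=(W+ar/2)^+,\qquad Z=b^2/2 .
$$
In $\Delta$ we have $W\le at+o(r)$, so $b=0$ on the base $t=-r$. Also, a.e. in $\Delta$,
\begin{equation}\label{small}
W_x=\theta-k,\qquad|q|\le L|W_x|,\qquad W_t+q=O(r),\qquad b=O(r).
\end{equation}
The cut-off $\zeta=\min\{1,(2-(|x|+Lt)/r)^+\}$ vanishes on the lateral sides of $\Delta$, equals $1$ on $[-r,r]\times[-r,0]$, and satisfies $\zeta_t+L|\zeta_x|=0$ a.e. For $s\in(-r,0)$, insert in \eqref{kr} the function $\psi=b\,\zeta\min\{1,(s-t)^+/h\}$, extended by zero outside $\Delta$. Letting $h\downarrow0$, we obtain for a.e. $s$
$$
\int_{-r}^r|Z_x(x,s)|\,dx\le\int_{\Delta\cap\{t<s\}}\Big[b|W_x|(\zeta_t+L|\zeta_x|)+|W_x|\,|W_t+q|+\|H_x\|_\infty b\Big]=O(r^3),
$$
uniformly in $s$. By continuity, the oscillation of $Z(\cdot,0)$ on $[-r,r]$ is $O(r^3)$.

Next, \eqref{small} gives $|Z_t|\le L|Z_x|+O(r^2)$. Integrate this over $[-r,r]\times[-r,0]$. Since $Z=0$ on the base, the mean of $Z(\cdot,0)$ on $[-r,r]$ is $O(r^3)$ as well. Thus $a^2r^2/8=Z(0,0)=O(r^3)$, which is false for small $r$.
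\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
By Kru\v zkov's existence theorem \cite{K}, a bounded entropy solution exists whenever the datum is bounded and the flux is smooth and bounded together with each of its derivatives. Let $\theta$ be any entropy solution for the flux $H$. By Lemma \ref{prim}, its primitive $u$ solves \eqref{general} with datum $\kappa^0$. So does $\kappa$, because $\phi_x\ge\eps$ at every local extremum of $\kappa-\phi$. Theorem \ref{classical}(i) gives $u=\kappa$. Hence $\theta=\kappa_x\ge G$, which proves both assertions.
\end{proof}

\section{Appendix: proof of Theorem \ref{classical}}\label{sec7}

The arguments are the standard ones, and do not involve the structure of \eqref{hj}.

\medskip
\noindent{\bf (i)} Suppose that $u(X^*)>v(X^*)$ at some point $X^*=(x^*,t^*)$. Fix $T'\in(t^*,T)$, and let $d=R-Lt-\sqrt{1+x^2}$, with $R$ so large that $d(X^*)>0$. On the bounded set $D=\{(x,t)\in\bar J\times[0,T'):\ d>0\}$, the function
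$$
\chi=\frac1d+\frac1{T'-t}
$$
satisfies $\chi_t-L|\chi_x|\ge T^{-2}$, and it tends to $+\infty$ at $\bar D\setminus D$. Choose $\eta>0$ with $m:=(u-v-\eta\chi)(X^*)>0$. For $\delta>0$, the function
$$
u(X)-v(Y)-\eta\chi(X)-\frac{|X-Y|^2}{2\delta}
$$
attains its maximum over $D\times\bar D$ at some $(X_\delta,Y_\delta)$, and this maximum is at least $m$. Since $u(X)-v(Y)$ is bounded above on $\bar D\times\bar D$, the values $\chi(X_\delta)$ stay bounded and $|X_\delta-Y_\delta|^2=O(\delta)$. Along a sequence $\delta\to0$, both points therefore converge to some $\bar X\in D$, and $(u-v)(\bar X)\ge m$ by semicontinuity. By the initial and boundary inequalities, $\bar X$ is an interior point of $D$.

For small $\delta$, with $(p,\tau)=(X_\delta-Y_\delta)/\delta$, the viscosity inequalities read
$$
\tau+\eta\chi_t(X_\delta)+H\big(X_\delta,p+\eta\chi_x(X_\delta)\big)\le0\le\tau+H(Y_\delta,p).
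$$
By {\bf(H)}, they imply $\eta T^{-2}\le C_{\bar D}|X_\delta-Y_\delta|\to0$, a contradiction.

\medskip
\noindent{\bf (ii)} We use Perron's method in the form given by Ishii \cite{Ishii}: if $\underline u\le\overline u$ are a continuous sub-solution and a continuous super-solution of a first-order equation with continuous nonlinearity, then between them there is a function $u$ whose upper semicontinuous envelope $u^*$ is a sub-solution and whose lower semicontinuous envelope $u_*$ is a super-solution.

A test function touching $u^0(x)\pm Mt$ has $\phi_t=\pm M$ at the point of contact. So we may take $\underline u=u^0-Mt$ and $\overline u=u^0+Mt$. Then $u^*=u_*=u^0$ at $t=0$, and (i) gives $u^*\le u_*$. Thus $u$ is a continuous solution on $\R\times[0,T)$. Applying (i) from time $s$, with the barriers $u(x,s)\pm M(t-s)$, we get $|u(x,t)-u(x,s)|\le M|t-s|$. In particular $u$ extends continuously to $t=T$. \qed

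\end{document}
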